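\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\uu}{\mathfrak u}
\newcommand{\lv}{\mathfrak l}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title{\bf Quadratic polynomial representations of simple Lie algebras\\ and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morozov, Reva, Tselousov and Zenkevich represented the classical Lie algebras, at arbitrary highest weight, by vector fields whose coefficients have degree one for the simple raising generators and degree two for the simple lowering ones. We give closed formulas of degree at most two for every simple Lie algebra, including $F_4$ and $E_8$. We also classify all homogeneous coordinates on the big cell of the flag variety in which the degrees are one and two. They correspond to certain ways of dismantling the Dynkin diagram, and they do not exist for $F_4$ and $E_8$. For these two algebras our formulas contain a single quadratic raising generator, which therefore cannot be avoided.
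\end{abstract}

\section{Introduction}

The program of \cite{MRTZ1,MRTZ2} seeks practical formulas for highest weight modules in terms of polynomial vector fields. These papers treat the series $A,B,C,D$, and \cite{MRTZ2} names the exceptional algebras as a further goal. What makes their formulas practical is the low degree, which does not grow with the rank. Here we determine the lowest possible degrees for all simple Lie algebras and write down formulas that attain them.

Let $\g=\n_-\oplus\h\oplus\n$ be a complex simple Lie algebra with Dynkin diagram $I$, positive roots $\Delta_+$ and Chevalley generators $e_i,f_i,h_i$. For $\lambda\in\h^*$, with $\lambda_i=\lambda(h_i)$, it acts on polynomial functions on the big cell $N\subset G/B_-$ by
\begin{equation}\label{rho}
\rho(a)\varphi(g)=\frac{d}{dt}\,\varphi(e^{-ta}g)\Big|_{t=0},\qquad
\varphi(gb)=\lambda(b)^{-1}\varphi(g)\quad (b\in B_-\text{ near }1).
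\end{equation}
This is the contragredient Verma module. For dominant integral $\lambda$ the constant $1$ generates the irreducible finite-dimensional module. By \emph{coordinates} we always mean free generators $x_\beta$, $\beta\in\Delta_+$, of $\mathbb C[N]$ that are homogeneous, so that
\begin{equation}\label{cartan}
\rho(h)=\lambda(h)-\sum_{\beta\in\Delta_+}\beta(h)\,x_\beta\frac{\partial}{\partial x_\beta},\qquad h\in\h .
\end{equation}
Apart from \eqref{cartan}, the weight enters the generators only through a term $\lambda_ix_{\alpha_i}$ in $\rho(f_i)$; see \cite[Sect.~1]{Fr}.

We say that coordinates have \emph{type} $(p,q)$ if the coefficients of all $\rho(e_i)$ have degree at most $p$ and those of all $\rho(f_i)$ have degree at most $q$. The formulas of \cite{MRTZ1,MRTZ2} have type $(1,2)$. Always $q\geqslant2$, because $\rho(f_i)$ contains $-x_{\alpha_i}^2\partial/\partial x_{\alpha_i}$. In rank greater than one also $p\geqslant1$, because constant vector fields commute.

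A \emph{tower} on a connected diagram is a choice of a node, called the top, together with a tower on each component left after this node is deleted. Every node $k$ is then the top of one connected subdiagram $I_k$. The tower is \emph{admissible} if each $k$ is an admissible node of $I_k$ according to Table~\ref{tab}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Diagram & $A_n$ & $B_n,\ C_n$ & $D_n$ & $E_6$ & $E_7$ & $G_2$ & $F_4,\ E_8$\\ \hline
Admissible nodes & all & $1,\ n$ & $1,\ n-1,\ n$ & $1,\ 6$ & $7$ & $1$ (short) & none\\ \hline
Admissible towers & $c_n$ & $\sum_{m=0}^{n-1}c_m$ & $2\sum_{m=0}^{n-1}c_m-3$ & $86$ & $86$ & $1$ & $0$\\ \hline
\end{tabular}
\caption{\footnotesize Nodes are numbered as in Bourbaki, and $c_m=\frac1{m+1}\binom{2m}{m}$. The last row follows from the previous one by recursion on the top.}
\label{tab}
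\end{table}

\begin{theorem}\label{th1}
Every simple Lie algebra has coordinates of type $(2,2)$. If $\g\neq F_4,E_8$, each admissible tower gives coordinates of type $(1,2)$, with generators \eqref{tower-b}, \eqref{tower-f}. The algebras $F_4$ and $E_8$ have coordinates of type $(1,3)$. They also have coordinates of type $(2,2)$, with generators \eqref{exc}, in which all $\rho(e_i)$ but one have degree at most one.
\end{theorem}

\begin{theorem}\label{th2}
Up to rescaling of the variables, coordinates of type $(1,2)$ are in bijection with admissible towers. In particular $F_4$ and $E_8$ have none, so the degrees in Theorem~\ref{th1} are optimal for every $\g$.
\end{theorem}

General formulas for \eqref{rho} have long been known; see \cite{dBF,PRY,KS}, and \cite{Mi} for a computer algorithm. They are series that terminate by nilpotency, and they give no bound on the degree that is independent of the rank. The action of a $3$-graded Lie algebra by quadratic vector fields is classical. Xu \cite{Xu} used it to pass from $D_5$ to $E_6$ and from $E_6$ to $E_7$, and Zhou \cite{Zh} recently obtained in this way the representation of $E_6$ in $36$ variables. We claim no novelty for these steps or for the action of $G_2$ on a quadric. For $F_4$ and $E_8$ we start from the Heisenberg grading, whose known realizations \cite{GKN,The} contain a cubic form or a quartic invariant. To our knowledge, the quadratic formulas for $F_4$ and $E_8$ and the whole of Theorem~\ref{th2} are new.

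The construction has four steps:
\begin{enumerate}
\item Choose a node $k$ and grade $\g$ by the fundamental coweight $d$ of this node.
\item Use $Y=\Ad(u)d-d$ as the coordinate on the unipotent radical of the corresponding parabolic subgroup.
\item Delete the node and repeat for the Levi subalgebra.
\item For $F_4$ and $E_8$, add a specific quadratic polynomial to the variable of the highest root.
\end{enumerate}
Section~\ref{sec:node} starts from the example of $G_2$ and derives the first three steps. The fourth is the subject of Section~\ref{sec:exc}. The resulting formulas are collected in Section~\ref{sec:formulas}, and Theorem~\ref{th2} is proved in Section~\ref{sec:flag}.

\section{Polynomial representations from Dynkin diagrams}\label{sec:node}

\subsection{Starting example of $G_2$}

Let $x_{ab}$ be the variable of the root $a\alpha_1+b\alpha_2$, and let $\partial_{ab}$ be its derivative. The only admissible tower has the short node on top. Write $Y=\sum_{a>0}x_{ab}E_{ab}$, where
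\[
E_{10}=e_1,\quad E_{11}=[E_{10},e_2],\quad E_{21}=[E_{11},e_1],\quad E_{31}=[E_{21},e_1],\quad E_{32}=[E_{31},e_2].
\]
The general formulas derived below then read
\begin{equation}
\boxed{\begin{aligned}
\rho(e_1)&=\partial_{10}+x_{11}\partial_{21}+x_{21}\partial_{31},\\
\rho(e_2)&=\partial_{01}+x_{10}\partial_{11}+x_{31}\partial_{32},\\
\rho(f_1)&=\lambda_1x_{10}-x_{10}^2\partial_{10}+(2x_{21}-x_{10}x_{11})\partial_{11}+(2x_{31}-x_{10}x_{21})\partial_{21}\\
&\quad-x_{10}x_{31}\partial_{31}+\big(\tfrac12x_{21}^2-x_{11}x_{31}\big)\partial_{32}+3(x_{10}x_{01}-x_{11})\partial_{01},\\
\rho(f_2)&=\lambda_2x_{01}-x_{01}^2\partial_{01}+x_{11}\partial_{10}+x_{32}\partial_{31}.
\end{aligned}}
\end{equation}
The raising generators act affinely on each group of variables. The generator $f_1$ acts on $x_{01}$ through the Borel subalgebra of the remaining $\mathfrak{sl}_2$, with coefficients linear in $Y$. Both features persist in general.

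\subsection{Deleting one node}

Fix a node $k$ and abbreviate $e=e_k$, $f=f_k$, $h=h_k$. Its fundamental coweight $d$ defines a grading $\g=\bigoplus_p\g_p$, where the \emph{level} $p$ is the coefficient of $\alpha_k$. Put $\lv=\g_0$, $\uu=\bigoplus_{p>0}\g_p$ and $\n'=\n\cap\lv$. Recall that $\g_1$ is an irreducible $\lv$-module with lowest vector $e$, and that it generates $\uu$.

An element of $N$ factors uniquely as $un'$, with $u\in\exp\uu$ and $n'\in\exp\n'$. Define
\begin{equation}
Y=\Ad(u)d-d=Y_1+Y_2+\dots,\qquad Y_p\in\g_p .
\end{equation}
If $u=\exp y$, then $Y_p$ is $-py_p$ plus a polynomial in $y_1,\dots,y_{p-1}$. Hence the components of $Y$ are homogeneous coordinates on $\exp\uu$. We write $\rho(a)Y$ for the vector field part of $\rho(a)$ applied to these components. By $\rho'$ we denote the representation \eqref{rho} of $\lv$, with the same $\lambda$, on functions of $n'$.

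For $a\in\g$ split $\Ad(u^{-1})a=a_++a_0+a_-$ by the sign of the level. To first order in $t$,
\[
e^{-ta}un'=u\,e^{-ta_+}\cdot e^{-ta_0}n'\cdot e^{-t\Ad(n'^{-1})a_-},
\]
and the last factor does not affect $\varphi$. So $\rho(a)$ is the sum of $\rho'(a_0)$ and the vector field
\[
\rho(a)Y=-\Ad(u)[a_+,d]=[d+Y,a]+\Ad(u)[a_-,d].
\]
We need three cases:
\begin{equation}\label{step}
\begin{aligned}
a\in\uu:&\qquad \rho(a)Y=[d+Y,a], &a_0&=0,\\
a\in\lv:&\qquad \rho(a)Y=[Y,a], &a_0&=a,\\
a=f:&\qquad \rho(f)Y=-f-[f,Y]+\Ad(u)f,\qquad &a_0&=[Y_1,f].
\end{aligned}
\end{equation}
It is essential that $[Y_1,f]$ lies in $x_{\alpha_k}h+\n'$, so that it contains no lowering generators.

The vector $Z=\Ad(u)f$ satisfies $[d+Y,Z]=-Z$, and $Z-f$ has nonnegative levels. Let $K$ be multiplication by $1/(p+1)$ on $\g_p$, $p\geqslant0$. Then $Z=f+K[Z,Y]$, and therefore
\[
Z=\sum_{r\geqslant0}Z^{(r)},\qquad Z^{(0)}=f,\qquad Z^{(r+1)}=K[Z^{(r)},Y].
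\]
The term $Z^{(r)}$ has degree $r$ in $Y$ and levels at least $r-1$. Collecting the terms of degree at most two, we get
\begin{equation}\label{F}
\rho(f)Y=\Phi_k(Y)+\sum_{r\geqslant3}Z^{(r)},\qquad
\Phi_k(Y)=\sum_{p\geqslant1}\frac1{p+1}\Big(-p\,[f,Y_{p+1}]+\sum_{r=1}^{p}\frac1r\big[[f,Y_r],Y_{p+1-r}\big]\Big).
\end{equation}

\subsection{Admissible nodes}

The admissible nodes are those with $\g_2=0$, together with $(B_n,n)$, $(C_n,1)$ and $(G_2,1)$. These three cases are Onishchik's exceptions, in which $G/P$ has a larger connected automorphism group than $G$ \cite{On}. In each of them $\g_1$ is the defining module of a special linear or symplectic group, so the Levi group is transitive on $\g_1\setminus\{0\}$. The highest level is $2$ for $B_n$ and $C_n$, and $3$ for $G_2$.

\begin{lemma}\label{l1}
If $k$ is admissible, then $Z^{(3)}=0$, and hence $\rho(f)Y=\Phi_k(Y)$.
\end{lemma}

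\begin{proof}
For $\g_2=0$ this follows from the levels. In the other cases replace $f$ in the recursion by an arbitrary $\xi\in\g_{-1}$. Then $Z^{(3)}$ is equivariant in $(\xi,Y)$ under the Levi group. We may thus assume that $Y_1=e$ and that $\xi$ is a root vector.

The level $2$ component is proportional to $(\ad e)^3\xi$, which vanishes for $\xi=f$. Any other $\xi$ has weight $-\alpha_k-\gamma$, with $\gamma$ a nonzero sum of other simple roots. Then already $(\ad e)^2\xi=0$, since $\alpha_k-\gamma$ is not a root.

For $G_2$ there remains the level $3$ component $\frac14\big([Z^{(2)}_2,e]+[Z^{(2)}_1,Y_2]\big)$, where
\[
Z^{(2)}_1=\tfrac12[[\xi,e],e],\qquad Z^{(2)}_2=\tfrac13\big([[\xi,e],Y_2]+\tfrac12[[\xi,Y_2],e]\big).
\]
For $\xi$ of weight $-\alpha_1-\alpha_2$ it has weight $3\alpha_1$ and vanishes. For $\xi=f$ use $[h,Y_2]=Y_2$ and $[e,[f,Y_2]]=4Y_2$. These give $Z^{(2)}_1=-e$ and $Z^{(2)}_2=-Y_2$, and the two brackets cancel.
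\end{proof}

Now argue by induction along an admissible tower. By \eqref{step}, all of $\h\oplus\n$ acts with coefficients of degree at most one. Hence $\rho'([Y_1,f])$ has degree at most two, and so does $\Phi_k$. The other $f_i$ act linearly on $Y$ and, by induction, at most quadratically on the remaining variables. So an admissible tower gives coordinates of type $(1,2)$.

\section{Reduction to minimal degree for $F_4$ and $E_8$}\label{sec:exc}

\subsection{The cubic term}

Take $k=1$ for $F_4$ and $k=8$ for $E_8$. The remaining diagram is $C_3$ or $E_7$, and we fix an admissible tower on it. The root $\alpha_k$ is long, and the highest root $\theta$ is the $k$-th fundamental weight. We have $\g_2=\mathbb Ce_\theta$ and $\g_3=0$. Thus $Z^{(4)}=0$, and the coordinates of Section~\ref{sec:node} already have type $(1,3)$.

Define a skew form on $\g_1$ by $[a,b]=\omega(a,b)e_\theta$. The generators $e_i,f_i$ with $i\neq k$ commute with $e_\theta$ and preserve $\omega$. Put $e'=[f,e_\theta]$, so that $\omega(e,e')=1$.

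Because $\alpha_k$ is long, $\ad h$ has only the eigenvalues $2,1,0,-1$ on $\g_1$. The extreme eigenspaces are spanned by $e$ and $e'$. Decompose
\begin{equation}
Y_1=y=se+x+p+te',\qquad Y_2=ze_\theta,\qquad [h,x]=x,\quad [h,p]=0 .
\end{equation}
Each of $x$ and $p$ has $6$ components for $F_4$ and $27$ for $E_8$. The form $\omega$ pairs only eigenvalues whose sum is $1$. Introduce
\[
\pi=\omega(x,p),\qquad x^{\#}=\tfrac12[[f,x],x],\qquad C=\omega(x,x^{\#}).
\]
Note that $x^\#$ lies in the same eigenspace as $p$.

The $\alpha_k$-strings through roots other than $\pm\alpha_k$ have at most two elements. So $[f,p]=[f,e']=0$ and $[[f,x],e]=-x$. Also $[[f,x],e']=0$, by the eigenvalue of $h$. The vector $[[f,x],p]$ is a multiple of $e'$, with coefficient
\[
\omega(e,[[f,x],p])=-\omega([[f,x],e],p)=\pi .
\]
Using $[f,y]=-sh+[f,x]$, we find
\begin{equation}
M:=\tfrac12[[f,y],y]=-s^2e-sx+x^{\#}+\tfrac12(st+\pi)e',\qquad
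\omega(y,M)=\tfrac32s(st+\pi)+C .
\end{equation}
Further, $[[f,y],e_\theta]=[e',y]=-se_\theta$ and $Z^{(3)}=\frac13[M,y]$. Formula \eqref{F} becomes
\begin{equation}\label{cubic}
\rho(f)y=M-\tfrac12ze',\qquad \rho(f)z=-\tfrac12sz-\tfrac12s(st+\pi)-\tfrac13C .
\end{equation}
All cubic terms are in the single component $\rho(f)z$.

\subsection{The change of variable}

From \eqref{cubic},
\[
\rho(f)(st)=-\tfrac12sz-\tfrac12s^2t+\tfrac12s\pi,\qquad \rho(f)\pi=-s\pi+C .
\]
Replace $z$ by the homogeneous coordinate
\begin{equation}\label{zeta}
\boxed{\ \zeta=z+q(y),\qquad q(y)=st+\tfrac13\,\omega(x,p)\ }
\end{equation}
Quadratic shifts of $z$ are familiar from the passage to Darboux coordinates. The point of the coefficient $\frac13$ is that it cancels $C$:
\[
\rho(f)\zeta=-sz-s^2t-\tfrac13s\pi=-s\zeta .
\]
The only other place where $z$ occurs in $\rho(f)$ is the linear term $-\frac12ze'$, which becomes quadratic. So $\rho(f)$ is now quadratic.

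Next, \eqref{step} gives $\rho(e)y=e$ and $\rho(e)z=-t$, so $\rho(e)\zeta=0$. If $a=e_i$ or $f_i$ with $i\neq k$, then $\rho(a)z=0$, and $\rho(a)\zeta=dq_y([y,a])$ is quadratic. When $i$ is not adjacent to $k$, the element $a$ commutes with $e,f,h,e'$ and preserves $q$, so this term is zero. The node $k$ has only one neighbour. This completes the proof of Theorem~\ref{th1}.

\section{Explicit formulas for polynomial representations}\label{sec:formulas}

\subsection{Series $A,B,C,D$ and the algebras $E_6,E_7,G_2$}

Fix an admissible tower, and write $j\prec k$ if $j\in I_k\setminus\{k\}$. Let $\uu^k$ be the span of the positive root vectors whose support lies in $I_k$ and contains $k$, so that $\n=\bigoplus_k\uu^k$. The variables are the components of vectors $Y^k\in\uu^k$. Let $d_k$ be the fundamental coweight of $k$. Let $\Pi_k$ be the projection of $\h\oplus\n$ that fixes $\h$ and the root vectors supported in $I_k$, and kills the other root vectors. Iterating \eqref{step} gives
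\begin{equation}\label{tower-b}
\boxed{\ \rho(a)Y^k=[\,d_k+Y^k,\ \Pi_ka\,],\qquad a\in\h\oplus\n\ }
\end{equation}
\begin{equation}\label{tower-f}
\boxed{\ \rho(f_i)Y^k=\begin{cases}
[Y^k,f_i], & i\prec k,\\
\Phi_i(Y^i), & i=k,\\
\big[d_k+Y^k,\ \Pi_k[Y^i_1,f_i]\big], & k\prec i,\\
0 & \text{otherwise.}
\end{cases}\ }
\end{equation}
Here $\Phi_i$ is given by \eqref{F}, and the scalar term of $\rho(f_i)$ is $\lambda_ix_{\alpha_i}$. The formulas of \cite{MRTZ2} correspond to deleting the nodes in the order $1,2,\dots,n$.

\subsection{$F_4$ and $E_8$}

The variables are $s,x,p,t,\zeta$ and those of the representation $\rho'$ of $C_3$ or $E_7$, given by \eqref{tower-b}, \eqref{tower-f}. Their number is $15+9$ for $F_4$ and $57+63$ for $E_8$. Write $\partial_x[w]$ for the derivative in the variable $x$ along the vector $w$, and similarly for $p$ and $y$. Then
\begin{equation}\label{exc}
\boxed{\begin{aligned}
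\rho(e_k)&=\partial_s,\\
\rho(f_k)&=-s\big(s\,\partial_s+\partial_x[x]+\zeta\,\partial_\zeta\big)+\partial_p[x^{\#}]
+\big(st+\tfrac23\omega(x,p)-\tfrac12\zeta\big)\partial_t+\rho'\big(sh_k-[f_k,x]\big),\\
\rho(a)&=\partial_y\big[[y,a]\big]+dq_y([y,a])\,\partial_\zeta+\rho'(a),\qquad a=e_i,\,f_i,\quad i\neq k .
\end{aligned}}
\end{equation}
The quadratic raising generator is $e_2$ for $F_4$ and $e_7$ for $E_8$.

\subsection{Free fields}

The Feigin--Frenkel theorem \cite[Sects.~4, 5]{Fr} holds in any homogeneous coordinates and at any level. It produces the currents $e_i(z),h_i(z),f_i(z)$ of the affine algebra $\widehat\g$ from $\rho(e_i),\rho(h_i),\rho(f_i)$ as follows. One replaces $x_\beta$, $\partial/\partial x_\beta$ and $\lambda_i$ by free fields $a^*_\beta(z)$, $a_\beta(z)$ and $b_i(z)$, orders normally, and adds a constant multiple of $\partial_za^*_{\alpha_i}(z)$ to $f_i(z)$. By Theorem~\ref{th1}, every untwisted affine algebra therefore has a Wakimoto realization in which these currents are at most cubic in the free fields.

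\section{Flag varieties: all coordinates of type $(1,2)$}\label{sec:flag}

\subsection{Coordinates as a product on $\n$}

Suppose that coordinates of type $(1,2)$ are given. Since affine vector fields are closed under commutators, all of $\n$ acts affinely. Choose root vectors $e_\beta$ and put $v=\sum x_\beta e_\beta$. By homogeneity we can rescale the $x_\beta$, in a unique way, so that
\[
\rho(a)v=a-L_av\qquad(a\in\n)
\]
with linear operators $L_a$. Write $a\cdot v=L_av$, and set $L_h=\ad h$ for $h\in\h$. The commutation relations say that
\begin{equation}\label{lsa}
L\text{ is a representation of }\h\oplus\n,\qquad a\cdot b-b\cdot a=[a,b]\quad(a,b\in\n).
\end{equation}
In particular weights add under the product. This is the standard passage from affine structures to left-symmetric algebras \cite{Bu}. The product determines the coordinates, because $v(e^{-ta})$ solves $\dot v=a-a\cdot v$ with $v=0$ at $t=0$.

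For a tower, \eqref{tower-b} gives $v=\sum_k(\ad d_k)^{-1}Y^k$ and
\begin{equation}\label{towerprod}
a\cdot y=(\ad d_k)^{-1}\big[\Pi_ka,[d_k,y]\big],\qquad y\in\uu^k .
\end{equation}
On each $\uu^k$ this is Scheuneman's product on a graded nilpotent algebra \cite{Sch}.

Fix a node $k$ and again write $e,f,h$ for its generators. We have $\rho(f)v=-Dv-\frac12Q(v,v)$, with $D$ linear and $Q$ symmetric bilinear. Compare the terms of degrees $0,1,2$ in $[\rho(f),\rho(a)]=\rho([f,a])$ for $a\in\n$. Degree $0$ says that $Da$ is the $\n$-component of $[f,a]$. The other two degrees give
\begin{align}
Q(a,v)&=D(a\cdot v)-a\cdot Dv-L_{[f,a]}v,\label{Q}\\
a\cdot Q(u,v)&=Q(a\cdot u,v)+Q(u,a\cdot v).\label{inv}
\end{align}
Call a product on $\n$ \emph{good} if it satisfies \eqref{lsa} and, for every node, the map \eqref{Q} is symmetric and satisfies \eqref{inv}. For a subdiagram $J$ let $\n_J$ be the span of the positive root vectors supported in $J$. A good product restricts to a good product on $\n_J$.

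\subsection{Restriction on one root string}

\begin{lemma}\label{l2}
Let the product be good. Let $y=e_\beta$ be a positive root vector such that $\beta+\alpha_k$ is a root and $\beta-\alpha_k$ is not, and put $m=-\beta(h)>0$. Then either $e\cdot y=0$ or $y\cdot e=0$. In the second case $L_e^ry\neq0$ for all $r\leqslant m$.
\end{lemma}

\begin{proof}
Put $L=L_e$ and $T=Q(e,\cdot\,)$. By \eqref{Q}, $T=DL-LD+\ad h$. Since $e\cdot e=0$ and $De=0$, we have $Te=2e$. Taking $a=u=e$ in \eqref{inv}, and then $u=v=e$, gives
\[
TL=LT,\qquad T(a\cdot e)=a\cdot e\quad(a\in\n).
\]
Root spaces are one-dimensional, so $e\cdot y=c[e,y]$ and $y\cdot e=(c-1)[e,y]$ for some number $c$. From $Dy=0$ and $D[e,y]=my$ we get $Ty=(c-1)my$. Then every $L^ry$ satisfies the same equation, which reads
\[
DL^{r+1}y=LDL^ry+(cm-2r)L^ry .
\]
By induction on $r$,
\begin{equation}\label{string}
DL^{r+1}y=(r+1)(cm-r)L^ry .
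\end{equation}
Now $L^{m+1}y=0$, because $\beta+(m+1)\alpha_k$ is not a root. So \eqref{string} forces $cm\in\{0,1,\dots,m\}$.

If $0<c<1$, then $[e,y]$ is proportional both to $e\cdot y$ and to $y\cdot e$. It would be an eigenvector of $T$ with the two eigenvalues $(c-1)m<0$ and $1$. Hence $c=0$ or $c=1$. For $c=1$ the last assertion follows from \eqref{string}.
\end{proof}

\subsection{Finding the top node}

We prove by induction on the rank that every good product is the product \eqref{towerprod} of an admissible tower. Rank one is trivial. Assume the statement for all proper connected subdiagrams of $I$, and write $L_i=L_{e_i}$. We say that a root \emph{contains} a node if the node is in its support.

The product of a tower on $J$ with top $t$ has two properties that are visible in \eqref{towerprod}:
\begin{itemize}
\item[(a)] The subspace $\n_{J\setminus t}$ is stable under all $L_a$, $a\in\n_J$. So if a root vector containing $t$ is obtained from $e_i$ by applying operators $L_j$, then $i=t$.
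\item[(b)] If $y$ is a root vector containing $t$, then $L_iy$ is a nonzero multiple of $[e_i,y]$.
\end{itemize}

\begin{lemma}\label{l3}
There is a node $k$ such that $e_k\cdot\n_{I\setminus k}=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the choice of $k$.} By \eqref{lsa}, every non-simple root vector has the form $L_iv$ for some $i$ and some root vector $v$. Apply this repeatedly to the root $\sigma=\sum_{i\in I}\alpha_i$. We get
\begin{equation}\label{word}
L_{i_r}\cdots L_{i_1}e_k\neq0
\end{equation}
for some ordering $k,i_1,\dots,i_r$ of $I$.

Call an ordering \emph{connected} if all its initial segments are connected. Only connected orderings can give a nonzero vector, since supports of roots are connected. As $I$ is a tree, two connected orderings starting at $k$ differ by swaps of consecutive non-adjacent nodes. The operators of such nodes commute, so all these orderings give the same vector \eqref{word}.

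Every connected $J\ni k$ is an initial segment of such an ordering. If $J\neq I$, property (a) shows that $k$ is the top of $J$. Hence, for a root $\gamma$ not containing $k$, we have $e_k\cdot e_\gamma=0$ unless $\gamma$ contains all the other nodes. In particular we are done unless $k$ is an end node. Assume that it is, let $j$ be its neighbour, and put $J=I\setminus k$ from now on.

\emph{Step 2: the root $\gamma_0=\sigma-\alpha_k$.} Expand $e_{\gamma_0}$ into products of the $e_i$, $i\in J$, and apply it to $e_k$, once through $\ad$ and once through $L$. In both cases only connected orderings contribute, and they all contribute the same vector. The sum of their coefficients is nonzero, because $[e_{\gamma_0},e_k]\neq0$. By \eqref{word}, $e_{\gamma_0}\cdot e_k\neq0$. Lemma~\ref{l2} gives $e_k\cdot e_{\gamma_0}=0$.

\emph{Step 3: a minimal counterexample.} Suppose that $e_k\cdot e_\gamma\neq0$ for a root $\gamma$ not containing $k$, and take $\gamma$ of minimal height. By Steps 1 and 2 its support is $J$ and $\gamma\neq\gamma_0$. So $\gamma$ is not simple.

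Whenever $e_\gamma=L_iv$ with a root vector $v\in\n_J$, minimality gives $L_kv=0$. This forces $i=j$, since otherwise $L_k$ and $L_i$ commute. Thus
\begin{equation}\label{descent}
e_\gamma=L_jv,\qquad L_kv=0,\qquad e_\gamma\notin L_i\n_J\quad\text{for }i\in J\setminus j .
\end{equation}
Let $b=-\alpha_j(h_k)$, and let $n_j(\gamma)$ be the coefficient of $\alpha_j$ in $\gamma$. The Serre relation $(\ad L_k)^{b+1}L_j=0$, applied to $v$, gives $L_k^{b+1}e_\gamma=0$. On the other hand, Lemma~\ref{l2} gives $L_k^{r}e_\gamma\neq0$ for $r\leqslant b\,n_j(\gamma)$. So $n_j(\gamma)=1$.

Let $t$ be the top of $J$. By \eqref{descent} and (b), the pair $(\gamma,j)$ has the following property:
\begin{center}
$(*)$\quad $\gamma$ contains $t$, \ $n_j(\gamma)=1$, \ and for $i\neq j$ the weight $\gamma-\alpha_i$ is not a root containing $t$.
\end{center}

\emph{Step 4: property $(*)$ implies that all coefficients of $\gamma$ are at most $1$.} We use induction on the height. The root vectors containing $t$ span the ideal generated by $e_t$. So from any non-simple root containing $t$ one can subtract a simple root and get a root containing $t$.

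If $\gamma$ is not simple, $(*)$ therefore shows that $\gamma'=\gamma-\alpha_j$ is a root that contains $t$ and does not contain $j$. If $\gamma'$ is simple, we are done. Otherwise let $j'$ be the unique neighbour of $j$ in its support, and let $\gamma'-\alpha_i$ be any root containing $t$.

If this root contained $j'$, it would be negative on $h_j$. Then $\gamma-\alpha_i$ would be a root containing $t$, contrary to $(*)$. Hence $i=j'$ and $n_{j'}(\gamma')=1$. So $(\gamma',j')$ satisfies $(*)$, and the induction applies.

It follows that $\gamma=\gamma_0$, which contradicts Step 2.
\end{proof}

\subsection{The top node is admissible}

Take $k$ from Lemma~\ref{l3} and use the notation $\uu,\lv,\n'$ of Section~\ref{sec:node}. The elements $a\in\n$ with $a\cdot\n'=0$ form a subalgebra that is normalized by $\n'$ and contains $e_k$. Hence $\uu\cdot\n'=0$, and
\[
a\cdot y=[a,y]\qquad(a\in\n',\ y\in\uu).
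\]
By \eqref{lsa}, the product $\uu\otimes\uu\to\uu$ then commutes with the Borel subalgebra $\h\oplus\n'$ of $\lv$. A map of finite-dimensional $\lv$-modules with this property commutes with all of $\lv$.

The weights of $\g_1$ have multiplicity one, so $\g_1\otimes\g_1$ is a multiplicity-free $\lv$-module. Since $\g_2$ is a quotient of $\Lambda^2\g_1$, there is no nonzero equivariant map $S^2\g_1\to\g_2$. Therefore
\begin{equation}\label{half}
a\cdot y=\tfrac12[a,y]\qquad(a,y\in\g_1).
\end{equation}

If $\g_2=0$, the node is admissible. Suppose that $\g_2\neq0$, and let $\beta$ be the highest weight of $\g_1$. The product $e_k\otimes e_\beta$ of a lowest and a highest vector generates $\g_1\otimes\g_1$, so $[e_k,e_\beta]\neq0$. By \eqref{half}, both $e_k\cdot e_\beta$ and $e_\beta\cdot e_k$ are nonzero. Lemma~\ref{l2} then forces $\beta-\alpha_k$ to be a root.

On $[\lv,\lv]$ the weight $-\alpha_k$ restricts to a dominant weight $\mu$, which is nonzero on every simple factor. The weight $\beta$ restricts to the dual weight $\mu^*$. So $\mu+\mu^*$ is a root of $\lv$, and in particular $[\lv,\lv]$ is simple.

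Every dominant root is a fundamental weight, except for $\omega_1+\omega_r$ in $A_r$ and $2\omega_1$ in $C_r$. Hence $\g_1$ is the defining module of $A_r$ or $C_r$, or its dual. The pairs with this property and $\g_2\neq0$ are exactly $(B_n,n)$, $(C_n,1)$ and $(G_2,1)$. So $k$ is admissible.

It remains to identify the product on $\uu$. If $\g_3=0$, it is fixed by \eqref{half} and agrees with \eqref{towerprod}. For $G_2$, equivariance gives $a\cdot y=c[a,y]$ and $y\cdot a=(c-1)[a,y]$ for $a\in\g_1$, $y\in\g_2$. Take a basis $a,b$ of $\g_1$ and $y=[a,b]$. Then
\[
y\cdot a=a\cdot(b\cdot a)-b\cdot(a\cdot a)=-\tfrac c2[a,y].
\]
So $c=\frac23$, again in agreement with \eqref{towerprod}.

On each component of $I\setminus k$ the product comes from an admissible tower by induction. Products between different components vanish by weight. This completes the induction.

Finally, by (a) the product determines the top, and so by recursion the whole tower. Together with Section~\ref{sec:node}, this proves Theorem~\ref{th2}.

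\section{Conclusion}

The simple root generators of every simple Lie algebra can be written with quadratic coefficients, in $|\Delta_+|$ variables and for all highest weights at once. The more restrictive shape found in \cite{MRTZ1,MRTZ2}, with affine raising generators, allows only finitely many choices of variables, and we have listed them. It exists exactly for $\g\neq F_4,E_8$. For these two algebras one must accept either a cubic lowering generator or a quadratic raising one, and a single such generator suffices.

The same question can be asked for the big cell of a Kac--Moody flag variety. The variables whose weights are supported on a subdiagram form coordinates of the same type for that subdiagram. So Theorem~\ref{th2} excludes type $(1,2)$ for every diagram containing $F_4$ or $E_8$, such as $E_9$ and $E_{10}$. We have not settled the other infinite diagrams, because Lemma~\ref{l2} and \eqref{half} use one-dimensional root spaces. Superalgebras are also left open.

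\end{document}
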